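# Exact Power Laws for Phonon-Coupled Electron Tunneling through a Wide Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the zero-temperature transmission of an electron coupled to acoustic phonons through a rectangular barrier of large width $L$, in one, two and three dimensions. The calculation is not perturbative and uses neither the static nor the parabolic approximation. For piezoelectric coupling we prove that the elastic and total transmission coefficients are asymptotically proportional to $e^{-2\kappa L}L^{-2\beta}$ and $e^{-2\kappa L}L^{\gamma-2\beta}$. Both exponents, and the scaling form of the energy loss spectrum, are found explicitly in terms of the dressed under-barrier velocity. The leading logarithmic result of Pazy and Laikhtman is a limit of the elastic law. The total transmission behaves differently: in an isotropic crystal its prefactor grows with $L$ once the electron velocity exceeds about 1.39 times the sound velocity. For deformation potential coupling both prefactors tend to constants. The results hold at any coupling strength for almost every energy and barrier orientation, and without exceptions at weak coupling.

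## I. Introduction

A bosonic environment can change both the exponent and the prefactor of a tunneling probability. This is well understood for linear dissipation [1] and for the electromagnetic environment of a junction [2]. Coupling to phonons is harder to treat, because it is nonlinear in the electron coordinate [3].

Pazy and Laikhtman studied realistic coupling to acoustic phonons, first in a quantum wire [4] and then in two and three dimensions [5]. In Ref. [5] they froze the phonon field (static approximation), dropped the second derivative along the tunneling direction (parabolic approximation), and excluded phonon emission. For piezoelectric coupling they summed leading logarithms by the method of Édel'shteĭn [6] and found

$$T=T^0(\kappa L)^{-2g/v^2}.\tag{1.1}$$

Here $T^0$ is the exponential factor, $\kappa$ the decay constant, $v$ the under-barrier velocity and $g$ the coupling constant.

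To our knowledge this is still the sharpest statement about the prefactor. Rigorous bounds on the spatial decay of an electron coupled to a massless field concern the exponential decay of bound states [7]. The Ornstein–Zernike theory of self-interacting paths does give prefactors [8], but for contact interactions, where no coupling-dependent power appears.

Three questions remain. Is Eq. (1.1) changed by subleading logarithms? What replaces it near the top of the barrier, where $v$ is comparable to the sound velocity $s$? Can phonon emission be ignored? We answer them by finding the exact asymptotics of the elastic and total transmission. For isotropic coupling,

$$T_{\rm el}\simeq C_{\rm el}\,e^{-2\kappa L}L^{-2\beta},\qquad T_{\rm tot}\simeq C_{\rm tot}\,e^{-2\kappa L}L^{\gamma-2\beta},\tag{1.2}$$

$$\beta=\frac{g}{s^2+v^2},\qquad \gamma=\frac{g}{sv}\arctan\frac vs ,\tag{1.3}$$

where $\kappa$ and $v$ are fully renormalized. For $v\gg s$ the emission exponent $\gamma$ exceeds the exponent in Eq. (1.1) by a factor $\pi v/4s$ and acts in the opposite direction.

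The idea that soft quanta see only a straight trajectory is due to Bloch and Nordsieck [9]. Classical under-barrier trajectories were used as an approximation for photon emission in Ref. [10] and for phonon emission in Ref. [4]. We keep all fluctuations of the path and prove that they affect the powers only through $v$.

Section II defines the model and the transmission coefficients. Section III develops the path integral method and derives the general asymptotic formula. Sections IV and V apply it to the two coupling mechanisms. The integrals and the proofs of three lemmas are in the appendices.

## II. Formulation of the problem

### A. The model

We set $\hbar=m=1$. The electron moves in $d=1$, 2 or 3 dimensions, and the phonons are three-dimensional. The barrier has unit normal $\mathbf n$, and $x=\mathbf n\cdot\mathbf r$. Under the barrier

$$H=-\tfrac12\nabla^2+V+H_{\rm ph}+\phi(\mathbf r),\tag{2.1}$$

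$$H_{\rm ph}=\sum_j\int d^3q\,\omega_j\,a^\dagger_{j\mathbf q}a_{j\mathbf q},\qquad
\phi(\mathbf r)=\sum_j\int d^3q\,\big[f_j e^{-i\mathbf q\cdot\mathbf r}a^\dagger_{j\mathbf q}+{\rm h.c.}\big].$$

The index $j$ labels finitely many acoustic branches, and $\mathbf q$ runs over a bounded Brillouin zone. We assume that $\omega_j$ and $|f_j|^2$ are even in $\mathbf q$ and that

$$\omega_j=s_j(\hat{\mathbf q})\,q+O(q^2),\qquad \omega_j\ge s_0q,\qquad |f_j|^2=\frac{g_j(\hat{\mathbf q})}{4\pi q}+O(1),\tag{2.2}$$

with $s_0>0$ and bounded $s_j$, $g_j$.

The functions $g_j$ describe piezoelectric coupling of arbitrary anisotropy. The deformation potential has $|f|^2\propto q$ and belongs to the $O(1)$ term. For $d<3$, $f_j$ includes the form factor of the transverse quantization, which equals 1 at $q=0$.

By the *isotropic model* we mean one branch with constant $s$ and $g$, and a Hamiltonian invariant under rotations of the electron's $d$-dimensional space. In the notation of Ref. [5], $g=\alpha_p/2\pi^2$.

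### B. Transmission coefficients

We use the boundary problem of Ref. [5], without its approximations. For each $\mathbf r$ the wave function $\Psi(\mathbf r)$ is a phonon state. It is the decaying solution of $(H-E)\Psi=0$ in $x>0$ that equals the phonon vacuum $|0\rangle$ on the plane $x=0$. As in Ref. [5], matching at the edges of the barrier is not included. At $x=L$ we define

$$T_{\rm el}=|\langle0|\Psi\rangle|^2,\qquad T_{\rm tot}=\langle\Psi|\Psi\rangle,\qquad T(\Delta)=\langle\Psi|\Pi_\Delta|\Psi\rangle,\tag{2.3}$$

where $\Pi_\Delta$ projects on $H_{\rm ph}\le\Delta$. Thus $T(\Delta)$ is the transmission with energy loss at most $\Delta$.

Equation (3.3) of Ref. [5] defines $T_{\rm tot}$, while the factorization made after it yields $T_{\rm el}$. All three quantities follow from the Laplace transform

$$Q(L,\tau)=\langle\Psi|e^{-\tau H_{\rm ph}}|\Psi\rangle=\int e^{-\tau\Delta}\,dT(\Delta),\qquad \tau\ge0.\tag{2.4}$$

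## III. Path integral method

Below, $c$ and $C$ denote positive constants. They may depend on the model, the energy and $\mathbf n$, but not on barrier widths or on $\tau$.

### A. Elimination of the phonons

Let $\mathcal E=V-E$. Let $\mathbf b_t$ be standard $d$-dimensional Brownian motion starting at the origin, with expectation $\mathsf E$, and let $\sigma=\sigma_L$ be the first time at which $\mathbf n\cdot\mathbf b_t=L$. The path $\mathbf r-\mathbf b_t$ leads from a point of the plane $x=L$ back to the entrance plane. The decaying solution is given by the Feynman–Kac formula [11], which we take as its precise definition:

$$\Psi(\mathbf r)=\mathsf E\Big[e^{-\mathcal E\sigma}\,{\rm T}\exp\Big(-\int_0^\sigma[H_{\rm ph}+\phi(\mathbf r-\mathbf b_t)]\,dt\Big)\Big]|0\rangle .\tag{3.1}$$

Earlier times stand to the left. By Wick's theorem, the ordered exponential turns $|0\rangle$ into the coherent state $e^{S_\sigma}\exp(-\sum_j\int d^3q\,h_ja^\dagger_{j\mathbf q})|0\rangle$, where

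$$h_j=f_je^{-i\mathbf q\cdot\mathbf r}\int_0^\sigma e^{i\mathbf q\cdot\mathbf b_t-\omega_jt}dt,\qquad
S_u=\int_0^u dt\int_0^t dt'\,W(\mathbf b_t-\mathbf b_{t'},t-t'),\tag{3.2}$$

$$W(\mathbf r,t)=\sum_j\int d^3q\,|f_j|^2\cos(\mathbf q\cdot\mathbf r)\,e^{-\omega_jt}.\tag{3.3}$$

Write $\langle\!\langle\cdots\rangle\!\rangle=\sum_j\int d\Omega_{\hat{\mathbf q}}/4\pi\,(\cdots)$. The long-wave part of $W$ is

$$W_0(\mathbf r,t)=\big\langle\!\big\langle g\,{\rm Re}\,(st-i\hat{\mathbf q}\cdot\mathbf r)^{-2}\big\rangle\!\big\rangle .\tag{3.4}$$

In the isotropic model $W_0=g/(s^2t^2+r^2)$. Appendix A shows that for some constant $A$, uniformly in $\mathbf r$,

$$|W|\le\frac{A}{(1+t)^2},\qquad |\nabla W|+|W(\mathbf r,t)-W_0(\mathbf r,t+1)|\le\frac{C}{(1+t)^3}.\tag{3.5}$$

These bounds rely on the finite sound velocity and are lost in the static approximation.

Cut a path into two consecutive pieces of durations $u$ and $u'$. Then $S$ is the sum of their two actions and a cross term $X$, and Eq. (3.5) gives

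$$|X|\le\int_0^u\!\!\int_0^{u'}\frac{A\,dt\,dt'}{(1+t+t')^2}\le A\ln\big(1+\min(u,u')\big).\tag{3.6}$$

### B. Decay constant and dressed velocity

Define $F(u,\mathbf k)=\ln\mathsf E\,e^{\mathbf k\cdot\mathbf b_u+S_u}$. Cutting a path of long duration $u'$ into pieces of duration $u$ and using Eq. (3.6), we see that all limit points of $F(u')/u'$ lie within $A\ln(1+u)/u$ of $F(u)/u$. Hence $\lambda(\mathbf k)=\lim_{u\to\infty}F(u,\mathbf k)/u$ exists, and

$$|F(u,\mathbf k)-u\lambda(\mathbf k)|\le A\ln(1+u).\tag{3.7}$$

The function $\lambda$ is even and convex. Since $W$ is a positive definite kernel, $0\le S_u\le E_ru$, where $E_r=\sum_j\int d^3q\,|f_j|^2/\omega_j$ is the lattice relaxation energy. Therefore

$$k^2/2\le\lambda(\mathbf k)\le k^2/2+E_r.\tag{3.8}$$

The value $\lambda(0)$ is the polaron shift of the barrier, and tunneling corresponds to $\mathcal E>\lambda(0)$. There is then a unique $\kappa>0$ with

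$$\lambda(\kappa\mathbf n)=\mathcal E.\tag{3.9}$$

We call $(\mathbf n,\mathcal E)$ *regular* if there are a vector $\mathbf v$ and a constant $C_0>0$ such that

$$\lambda(\kappa\mathbf n+\mathbf h)\le\mathcal E+\mathbf v\cdot\mathbf h+C_0h^2\qquad\text{for }|\mathbf h|\le1.\tag{3.10}$$

In that case $\mathbf v=\nabla\lambda(\kappa\mathbf n)$ is the dressed velocity. By convexity, $v_x=\mathbf n\cdot\mathbf v\ge(\mathcal E-\lambda(0))/\kappa>0$. We put $t_L=L/v_x=L\,d\kappa/d\mathcal E$, which is the Büttiker–Landauer time [12] of the dressed electron.

**Lemma 1.** *Almost every pair $(\mathbf n,\mathcal E)$ with $\mathcal E>\lambda(0)$ is regular. In the isotropic model almost every $\mathcal E$ is regular for all $\mathbf n$. Every pair is regular if*

$$\delta\equiv2\sum_j\int d^3q\,\frac{q^2|f_j|^2}{\omega_j^3}<1.\tag{3.11}$$

The proof is in Appendix B. From now on the pair is assumed to be regular.

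### C. Shape of the tunneling path

Let

$$z(L)=\mathsf E\,e^{\kappa L-\mathcal E\sigma+S_\sigma},\tag{3.12}$$

and let $P_L$, with expectation $\mathsf E_L$, be the probability distribution of paths with this weight. The symbol $\mathsf E_{L,L'}$ denotes the average over two independent paths drawn from $P_L$ and $P_{L'}$. The path seen from its final end is $\tilde{\mathbf b}_t=\mathbf b_\sigma-\mathbf b_{\sigma-t}$.

For two paths $\mathbf p,\mathbf p'$ of durations $\sigma,\sigma'$, put

$$I^\pm_\tau(\mathbf p,\mathbf p')=\int_0^\sigma dt\int_0^{\sigma'}dt'\,W(\mathbf p_t\pm\mathbf p'_{t'},\,t+t'+\tau).\tag{3.13}$$

The overlap formula for coherent states gives

$$T_{\rm el}=e^{-2\kappa L}z(L)^2,\qquad \frac{Q(L,\tau)}{T_{\rm el}}=\mathsf E_{L,L}\,e^{I^-_\tau(\mathbf b,\mathbf b')}.\tag{3.14}$$

Cutting a path at the time $\sigma_L$ and using the strong Markov property gives

$$z(L+L')=z(L)\,z(L')\,\mathsf E_{L,L'}\,e^{I_0^+(\tilde{\mathbf b},\mathbf b')}.\tag{3.15}$$

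More precisely, $P_{L+L'}$ has density $\rho=e^{I_0^+}/\mathsf E_{L,L'}e^{I_0^+}$ relative to $P_L\otimes P_{L'}$.

Let $\|\cdot\|$ be the maximum norm in coordinates whose first axis is $\mathbf n$. Let $\Theta$ be the smallest number, not less than 1, such that

$$\|\mathbf b_t-\mathbf vt\|,\ \|\tilde{\mathbf b}_t-\mathbf vt\|\le\max(t,\Theta)^{3/4}\qquad\text{for all }t\le\sigma .\tag{3.16}$$

It measures how far from either end the path becomes nearly straight.

**Lemma 2.** *For $L\ge1$, $|\ln z(L)|\le C\ln(1+L)$. Under $P_L$, all moments of $\Theta$, and all positive and negative moments of $(1+\sigma)/(1+t_L)$, are bounded uniformly in $L\ge1$. Moreover $\sigma/t_L\to1$ in probability as $L\to\infty$.*

The proof is in Appendix C. The lemma also shows that Eq. (3.1) converges, since the squared norm of the coherent state without the factor $e^{S_\sigma}$ is at most $(1+\sigma)^A$.

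Let $I$ be either of the integrals in Eqs. (3.14) and (3.15). Let $J=J^\pm_\tau(L,L')$ be its value for two straight paths $\mathbf vt$ of durations $t_L$ and $t_{L'}$. For any $U\ge1$ write

$$I-J=\epsilon_U+\epsilon'_U+\epsilon''.$$

Here $\epsilon_U$ and $\epsilon'_U$ arise from straightening the paths in the regions $t+t'\le U$ and $t+t'>U$, and $\epsilon''$ arises from changing the durations. With $\Theta_*=\max(\Theta,\Theta')$, Eqs. (3.5) and (3.16) give

$$|\epsilon_U|\le2A\ln\frac{1+U+\tau}{1+\tau},\qquad
|\epsilon'_U|\le C\int_U^\infty\frac{u^{3/4}}{u^3}\,u\,du=4CU^{-1/4}\quad\text{if }U\ge\Theta_*,\tag{3.17}$$

$$|\epsilon''|\le A\Big|\ln\frac{1+\sigma}{1+t_L}\Big|+A\Big|\ln\frac{1+\sigma'}{1+t_{L'}}\Big|.\tag{3.18}$$

Splitting the integration region at $\Theta_*$ shows that both $|\epsilon_U|$ and $|\epsilon_U+\epsilon'_U|$ are at most $2A\ln(1+\Theta_*)+C$. By Lemma 2, for every $p>0$,

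$$\mathsf E_{L,L'}\,e^{p|I-J|}\le C_p,\qquad \mathsf E_{L,L'}\,e^{p|\epsilon_U|}\le C_p,\tag{3.19}$$

uniformly in $L,L'\ge1$, $\tau$ and $U$.

**Lemma 3.** *For fixed $U$, the distribution under $P_L$ of the segment $\{\mathbf b_t:t\le U\}$ converges in total variation as $L\to\infty$. The same holds for $\{\tilde{\mathbf b}_t:t\le U\}$.*

The proof is in Appendix D.

### D. Calculation of the transmission

The two straight-line integrals are evaluated in Appendix A:

$$J_0^+(L,L)=\beta\ln L+{\rm const}+o(1),\qquad
J^-_\tau(L,L)=\Phi\Big(\frac{1+\tau}{t_L}\Big)+R(\tau)+O(1/L).\tag{3.20}$$

Here $|R(\tau)|\le C/(1+\tau)$ and, with $v_q=\hat{\mathbf q}\cdot\mathbf v$,

$$\beta=\Big\langle\!\!\Big\langle g\,\frac{s^2-v_q^2}{(s^2+v_q^2)^2}\Big\rangle\!\!\Big\rangle,\qquad
\Phi(\xi)=\Big\langle\!\!\Big\langle\frac{g}{s^2+v_q^2}\,\ln\frac{(1+\xi)^2+v_q^2/s^2}{\xi(2+\xi)}\Big\rangle\!\!\Big\rangle .\tag{3.21}$$

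**Theorem.** *Let $(\mathbf n,\mathcal E)$ be regular. There are a constant $C_{\rm el}>0$ and a function $K(\tau)$, with $c\le K\le C$ and $K(\infty)=1$, such that as $L\to\infty$*

$$T_{\rm el}=[C_{\rm el}+o(1)]\,e^{-2\kappa L}L^{-2\beta},\tag{3.22}$$

$$\frac{Q(L,\tau)}{T_{\rm el}}=[K(\tau)+o(1)]\,\exp\Phi\Big(\frac{1+\tau}{t_L}\Big)\qquad\text{uniformly in }\tau\ge0.\tag{3.23}$$

*Proof.* Take $L'=L$. We have

$$|e^{I-J}-e^{\epsilon_U}|\le(e^{I-J}+e^{\epsilon_U})\min(1,|\epsilon'_U+\epsilon''|).$$

By Lemma 2, $\epsilon''\to0$ in probability as $L\to\infty$, and the probability of $\Theta_*>U$ tends to zero as $U\to\infty$, uniformly in $L$. Equations (3.17) and (3.19) and the Cauchy–Schwarz inequality then give

$$\lim_{U\to\infty}\ \limsup_{L\to\infty}\ \sup_\tau\ \big|\mathsf E_{L,L}e^{I-J}-\mathsf E_{L,L}e^{\epsilon_U}\big|=0 .$$

For fixed $U$, $e^{\epsilon_U}$ is a bounded function of two end segments. By Lemma 3 its average converges, uniformly in $\tau$. Hence $\mathsf E_{L,L}e^{I-J}$ converges uniformly in $\tau$.

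By Eq. (3.19) the limit lies between two positive constants. It tends to 1 as $\tau\to\infty$, because $\epsilon_U$ then tends to zero for each $U$. Together with Eqs. (3.14) and (3.20), this proves Eq. (3.23).

Now put $y(L)=\ln z(L)+\beta\ln L$. The same convergence, applied to Eq. (3.15), gives $y(2L)=2y(L)+y_0+o(1)$ with a constant $y_0$. Iterating,

$$y(L)=2^{-n}y(2^nL)-\sum_{i=1}^n2^{-i}\,[y_0+o(1)],$$

where every $o(1)$ is evaluated at a width of at least $L$. The first term vanishes as $n\to\infty$, since $y(L)=O(\ln L)$ by Lemma 2. Therefore $y(L)\to-y_0$, which is Eq. (3.22). ∎

## IV. Deformation potential coupling

For pure deformation potential coupling all $g_j$ vanish, so $\beta=0$ and $\Phi=0$. The theorem gives

$$T_{\rm el}\simeq C_{\rm el}\,e^{-2\kappa L},\qquad T_{\rm tot}\simeq K(0)\,C_{\rm el}\,e^{-2\kappa L}.\tag{4.1}$$

Here and below, $\simeq$ means that the ratio of the two sides tends to 1. The elastic fraction of the transmitted electrons has the nonzero limit $1/K(0)$.

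Reference [5] found in second order that this mechanism renormalizes the barrier and the mass and otherwise only modifies the prefactor. Equation (4.1) establishes a constant limiting prefactor at any coupling, with emission included. When both mechanisms act, the deformation potential affects the exponents of the next section only through $\mathbf v$.

## V. Piezoelectric coupling

### A. Elastic transmission

The elastic law is Eq. (3.22). In the isotropic model $\beta=W_0(\mathbf v,1)=g/(s^2+v^2)$.

For $s\ll v$ and weak coupling, $v\approx\kappa$ and $2\beta\approx\alpha_p/\pi^2\kappa^2$, which reproduces Eq. (1.1). The entire effect of subleading logarithms, recoil and phonon dynamics on the exponent is to replace $\kappa^2$ by $s^2+v^2$. In particular, the exponent stays bounded by $2g/s^2$ near the top of the barrier, where that of Eq. (1.1) diverges.

The formula for $\beta$ is the same in all dimensions. For $d=2$ it agrees with the inverse Laplace transform of the Green function (5.11) of Ref. [5]. It does not agree with the final Eq. (5.13) of that preprint, which has an extra factor $1/\kappa L$ and the opposite sign of the power.

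### B. Total transmission

As $\xi\to0$, Eq. (3.21) gives $\Phi(\xi)=-\gamma\ln\xi+\Phi_0+o(1)$, where

$$\gamma=\Big\langle\!\!\Big\langle\frac{g}{s^2+v_q^2}\Big\rangle\!\!\Big\rangle,\qquad
\Phi_0=\Big\langle\!\!\Big\langle\frac{g}{s^2+v_q^2}\ln\frac{s^2+v_q^2}{2s^2}\Big\rangle\!\!\Big\rangle .\tag{5.1}$$

Setting $\tau=0$ in Eq. (3.23), we obtain

$$T_{\rm tot}\simeq C_{\rm tot}\,e^{-2\kappa L}L^{\gamma-2\beta},\qquad
\gamma-2\beta=\Big\langle\!\!\Big\langle g\,\frac{3v_q^2-s^2}{(s^2+v_q^2)^2}\Big\rangle\!\!\Big\rangle ,\tag{5.2}$$

with $C_{\rm tot}=C_{\rm el}K(0)e^{\Phi_0}v_x^{-\gamma}$. Since $\gamma>0$, the elastic fraction vanishes as $L^{-\gamma}$. Almost every electron that crosses a sufficiently wide barrier emits phonons.

In the isotropic model Eq. (5.1) reduces to Eq. (1.3). With $\vartheta=\arctan(v/s)$,

$$\gamma-2\beta=\frac{g}{sv}\,(\vartheta-\sin2\vartheta).\tag{5.3}$$

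This changes sign at $\vartheta\approx0.948$, that is, at $v/s\approx1.39$. For faster electrons the prefactor grows with $L$. For $v\gg s$ we have $\gamma\approx\pi g/2sv$. The dominant phonons then travel almost perpendicular to the electron and have frequencies of order $1/t_L$ or higher, so they are not static.

The enhancement can be guaranteed in terms of bare parameters. Convexity and Eq. (3.8) give $\mathbf v\cdot\mathbf h\le\kappa\mathbf n\cdot\mathbf h+h^2/2+E_r$ for all $\mathbf h$. The choice $\mathbf h=\mathbf v-\kappa\mathbf n$ yields $|\mathbf v-\kappa\mathbf n|\le\sqrt{2E_r}$. Hence, for $\mathcal E>E_r$,

$$v\ge\sqrt{2(\mathcal E-E_r)}-\sqrt{2E_r}.\tag{5.4}$$

At any coupling strength, the exponent (5.3) is therefore positive for all sufficiently high regular barriers.

### C. Energy loss

Appendix A shows that $\Phi(\xi)=\int_0^\infty e^{-\xi y}\nu(y)\,dy$, with

$$\nu(y)=\frac1y\Big\langle\!\!\Big\langle\frac{g}{s^2+v_q^2}\,\big|1-e^{-y(1-iv_q/s)}\big|^2\Big\rangle\!\!\Big\rangle .\tag{5.5}$$

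We use the continuity theorem for Laplace transforms [13]. It states that if the transforms of positive measures converge for all $\xi>0$, then the distribution functions converge at the continuity points of the limit.

Putting $\tau=\xi t_L$ in Eq. (3.23) gives $Q/T_{\rm el}\to e^{\Phi(\xi)}$. Hence, for every $y>0$,

$$\lim_{L\to\infty}\frac{T(y/t_L)}{T_{\rm el}}=1+\sum_{n\ge1}\frac1{n!}\int_{y_1+\dots+y_n\le y}\nu(y_1)\cdots\nu(y_n)\,d^ny .\tag{5.6}$$

Next let $\Delta\to0$ and $\Delta t_L\to\infty$, and put $\tau=\xi/\Delta$. Then $Q/T_{\rm el}\simeq e^{\Phi_0}(\Delta t_L/\xi)^\gamma$, and the same theorem gives

$$\frac{T(\Delta)}{T_{\rm el}}\simeq\frac{e^{\Phi_0}}{\Gamma(1+\gamma)}\,(\Delta t_L)^\gamma .\tag{5.7}$$

Equations (5.6) and (5.7) contain no undetermined constant. Short-wave phonons enter them only through $\mathbf v$.

### D. Lowest order estimate of the crossover

This subsection is a first-order estimate and is not used in the theorem. Take the isotropic model with $d=3$. To first order in $g$, $P_L$ in Eq. (3.14) can be replaced by Brownian motion with drift $\kappa\mathbf n$. This gives

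$$\frac{T_{\rm tot}}{T_{\rm el}}-1\approx\int d^3q\,|f|^2\,\frac{|1-e^{iq_xL-(\kappa_q-\kappa)L}|^2}{(\omega+q^2/2)^2+\kappa^2q_x^2},\qquad \kappa_q^2=\kappa^2+q_\perp^2+2\omega .\tag{5.8}$$

This is the diagram with one phonon line joining the two Green functions, which Ref. [5] discards as inversely proportional to the volume. Each mode does contribute such a factor, but the sum over modes is finite.

For $\kappa\gg s$ and $\kappa L\gg1$ the region $|q_x|\ll q_\perp\ll\kappa$ dominates. Integrating over $q_x$, with $e_q=sq+q^2/2$,

$$\frac{T_{\rm tot}}{T_{\rm el}}-1\approx\frac{\pi g}{2\kappa}\int_0^\infty\frac{1-e^{-2e_qt_L}}{e_q}\,dq\approx
\begin{cases}\pi^{3/2}(g/\kappa^2)\sqrt{\kappa L}, & \kappa L\ll(\kappa/s)^2,\\[2pt] (\pi g/2\kappa s)\ln(s^2t_L), & \kappa L\gg(\kappa/s)^2.\end{cases}\tag{5.9}$$

The second line agrees with $\gamma$. For a fast electron the power law (5.2) thus sets in only at very large widths. The first line shows that at smaller widths emission already outweighs the elastic reduction $2(g/\kappa^2)\ln\kappa L$.

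## VI. Summary and conclusions

We have found the large-width asymptotics of tunneling with dynamical acoustic phonons, at arbitrary coupling strength and anisotropy. Deformation potential coupling leaves a pure exponential. Piezoelectric coupling produces two powers of the width, both fixed exactly by the long-wave coupling and the dressed velocity.

The suppression found by Pazy and Laikhtman survives, with a corrected exponent, in the elastic channel. In the isotropic model, for electrons faster than about $1.39s$, emission turns it into an enhancement of the total transmission. The loss spectrum (5.6) and (5.7) interpolates between the two laws.

Some limitations remain. The constants $C_{\rm el}$ and $C_{\rm tot}$ are shown to exist but are not evaluated, and no rate of convergence is proved. When condition (3.11) fails, a set of energies and orientations of measure zero is not covered. Finite temperature and matching to the leads are left for further work.

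## Appendix A: The kernel and the straight-line integrals

By Eq. (2.2), $|f_j|^2e^{-\omega_jt}\le Cq^{-1}e^{-s_0qt}$ on a bounded region of $\mathbf q$. Integration gives the bound on $W$ in Eq. (3.5). An extra factor $q$ gives the bound on $\nabla W$.

The function $W_0(\mathbf r,t+1)$ is the integral (3.3), extended to all $\mathbf q$, with $|f_j|^2e^{-\omega_jt}$ replaced by $(g_j/4\pi q)e^{-s_jq(t+1)}$. Inside the zone these two expressions differ by at most $C(1+qt)e^{-s_0qt}$. Outside it only the second is present. Everywhere the difference is at most $Ce^{-cq(1+t)}$, whose integral is $O((1+t)^{-3})$. This completes Eq. (3.5).

In $J_0^+$ the integrand is $W(\mathbf vu,u)$ with $u=t+t'$. By Eq. (3.5) and the homogeneity of $W_0$, it equals $\beta(1+u)^{-2}+O((1+u)^{-3})$, where $\beta=W_0(\mathbf v,1)$. The first term integrates to $\beta\ln[(1+t_L)^2/(1+2t_L)]$. The remainder is integrable over the whole quadrant. This gives the first part of Eq. (3.20).

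In $J_\tau^-$ we replace $W$ by $W_0$ with its time argument increased by 1. The error in the integrand is $O((1+t+t'+\tau)^{-3})$. Call its integral over the quadrant $R(\tau)$. The part outside the square $[0,t_L]^2$ is $O(1/L)$.

After rescaling the times by $t_L$, with $\xi=(1+\tau)/t_L$, the main term is

$$\int_0^1\!\!\int_0^1W_0\big(\mathbf v(t-t'),t+t'+\xi\big)\,dt\,dt'
=\Big\langle\!\!\Big\langle\frac{g}{s^2+v_q^2}\int_0^\infty\frac{dq}{q}\,e^{-\xi sq}\,\big|1-e^{-q(s-iv_q)}\big|^2\Big\rangle\!\!\Big\rangle .$$

The substitution $y=sq$ gives Eq. (5.5). Expanding the square and using $\int_0^\infty(e^{-\mu q}-e^{-\mu'q})\,dq/q=\ln(\mu'/\mu)$ gives $\Phi(\xi)$ of Eq. (3.21).

## Appendix B: Proof of Lemma 1

By Alexandrov's theorem [14], a convex function on $\mathbb R^d$ has a second-order Taylor expansion at almost every point. At such a point Eq. (3.10) holds for small $\mathbf h$, and therefore for $|\mathbf h|\le1$ after increasing $C_0$.

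In polar coordinates, almost every $\kappa$ is thus regular for almost every $\mathbf n$. The map $\kappa\mapsto\lambda(\kappa\mathbf n)$ is locally Lipschitz, so the exceptional energies also have measure zero. In the isotropic model the regular set is rotation invariant, so the statement holds for all $\mathbf n$.

Now let $\delta<1$, and put $w(t)=\sum_j\int d^3q\,q^2|f_j|^2e^{-\omega_jt}$. The second variation of $S_u$ along a displacement $\boldsymbol\eta_t$ is at most

$$\iint_{t'<t}w(t-t')\,|\boldsymbol\eta_t-\boldsymbol\eta_{t'}|^2\,dt\,dt'\le\int_0^\infty t^2w(t)\,dt\int_0^u|\dot{\boldsymbol\eta}_t|^2dt=\delta\int_0^u|\dot{\boldsymbol\eta}_t|^2dt .$$

Here we used $|\boldsymbol\eta_t-\boldsymbol\eta_{t'}|^2\le(t-t')\int_{t'}^t|\dot{\boldsymbol\eta}|^2$.

Approximate the path by a polygon. The action $\frac12\int|\dot{\mathbf b}|^2-\mathbf k\cdot\mathbf b_u-S_u$ then has Hessian at least $1-\delta$ in the norm $(\int|\dot{\boldsymbol\eta}|^2)^{1/2}$. The Brascamp–Lieb inequality [15] bounds the variance of a linear functional by its squared norm divided by this lower bound. Each component of $\mathbf b_u$ therefore has variance at most $u/(1-\delta)$.

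These variances are the second directional derivatives of $F$ in $\mathbf k$. Refining the polygon and letting $u\to\infty$ shows that $k^2/[2(1-\delta)]-\lambda(\mathbf k)$ is convex. Its supporting plane gives Eq. (3.10) at every point.

## Appendix C: Proof of Lemma 2

*Stopping the path.* Let $w_t^{\mathbf k}=\exp[\mathbf k\cdot\mathbf b_t-\lambda(\mathbf k)t+S_t]$ and $w_t=w_t^{\kappa\mathbf n}$, so that $z(L)=\mathsf Ew_\sigma$. For any stopping time $\theta\le u$, the strong Markov property and Eqs. (3.6) and (3.7) give

$$(1+u)^{-2A}w^{\mathbf k}_\theta\le\mathsf E\big[w^{\mathbf k}_u\,\big|\,\text{path up to }\theta\big]\le(1+u)^{2A}w^{\mathbf k}_\theta .\tag{C1}$$

In particular, $\mathsf Ew^{\mathbf k}_\theta\le(1+u)^{3A}$.

Let $\theta_R$ be the first time at which $\|\mathbf b_t-\mathbf vt\|=R$. Suppose that $\theta_R\le u$ and that the deviation reaches $R$ along the signed coordinate vector $\mathbf e$. By Eq. (3.10), for $0<h\le1$,

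$$w_{\theta_R}\le w_{\theta_R}^{\kappa\mathbf n+h\mathbf e}\,e^{-hR+C_0h^2u}.$$

Choose $h=R/(2C_0u+R)$, sum over the $2d$ directions and use Eq. (C1). This gives

$$\mathsf E[w_u;\,\theta_R\le u]\le2d\,(1+u)^{5A}\exp\Big(-\frac{R^2}{4C_0u+2R}\Big).\tag{C2}$$

*Deviation of the whole path.* Let $D=\max_{t\le\sigma}\|\mathbf b_t-\mathbf vt\|$. Then $|L-v_x\sigma|\le D$. If $R\le D<2R$, we have $\theta_R\le\sigma\le u$ with $u=(L+2R)/v_x$. Equations (C1) and (C2) yield, for $R\ge1$,

$$\mathsf E[w_\sigma;\,R\le D<2R]\le C(L+R)^{7A}\,e^{-cR^2/(L+R)}.\tag{C3}$$

Also $\mathsf E[w_\sigma;D<R]\le(1+u)^{3A}$. Taking $R=1+L$ here, and summing Eq. (C3) over $R=2^i(1+L)$, gives $z(L)\le C(1+L)^{C}$.

For the lower bound take $u=2L/v_x$ and $R=L$. If $\theta_L>u$, then $\sigma\le u$. Hence

$$(1+u)^{-A}\le\mathsf Ew_u\le(1+u)^{2A}z(L)+\mathsf E[w_u;\,\theta_L\le u].$$

The last term is exponentially small in $L$, so $z(L)\ge cL^{-3A}$ for large $L$. For bounded $L$ it suffices to use $S\ge0$.

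Dividing Eq. (C3) by $z(L)$ and summing over dyadic multiples of $R$, we obtain

$$P_L(D\ge R)\le Ce^{-c\sqrt R}\qquad\text{for }L\ge1,\ R\ge L^{2/3}.\tag{C4}$$

Since $|L-v_x\sigma|\le D$, the statements about $\sigma$ follow.

*Pieces of the path.* For $1\le\ell\le L$, the first piece of width $\ell$ is the path up to the time $\sigma_\ell$. The last piece of width $\ell$ consists of the increments after $\sigma_{L-\ell}$. Consider either piece, and call its duration $\sigma_1$.

Given the increments of the rest of the path, its distribution under $P_L$ is $P_\ell$ reweighted by $e^X$, with $|X|\le A\ln(1+\sigma_1)$. Its conditional density relative to $P_\ell$ is therefore at most

$$\frac{(1+\sigma_1)^A}{\mathsf E_\ell(1+\sigma)^{-A}}\le C\ell^A(1+\sigma_1)^A.\tag{C5}$$

This polynomial factor is absorbed by the exponential in Eq. (C4). Thus Eq. (C4), with $\ell$ in place of $L$, holds for the deviation of either piece, uniformly in $L\ge\ell$.

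Finally, take $u$ large and $\ell=\min(L,4v_xu)$. Except with probability $Ce^{-cu^{3/8}}$, both end pieces of width $\ell$ have deviation less than $u^{3/4}/2$. Each of them is then either the whole path or lasts at least $2u$. It follows that $\|\mathbf b_t-\mathbf vt\|$ and $\|\tilde{\mathbf b}_t-\mathbf vt\|$ are at most $u^{3/4}$ for $t\le\min(\sigma,2u)$.

If this holds for $u=U,2U,4U,\dots$, then $\Theta\le U$. Hence $P_L(\Theta>U)\le Ce^{-cU^{3/8}}$, which bounds all moments of $\Theta$.

## Appendix D: Proof of Lemma 3

We adapt the classical argument that a bounded interaction across a cut makes a one-dimensional Gibbs state unique [16]. Here the bound is supplied by Eq. (3.19). Since $J$ cancels from the density $\rho$ defined after Eq. (3.15), the averages of $\rho^2$ and $\rho^{-1}$ over $P_L\otimes P_{L'}$ are bounded uniformly in $L,L'\ge1$.

Let $G$, with $|G|\le1$, be a function of the first piece of width $\ell_0\ge1$. Fix an integer $N$, and consider widths $\ell_0<\ell_1<\dots<\ell_N$, to be chosen below. Let $G_i^L$ be the conditional expectation of $G$ under $P_L$, given the increments after $\sigma_{\ell_i}$. Put $\hat G_i=G_i^{\ell_{i+1}}$. This is a function of the middle piece, between the levels $\ell_i$ and $\ell_{i+1}$, and it does not depend on $L$.

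*Choice of the widths.* The conditional distributions defining $G_i^L$ and $\hat G_i$ differ by a weight $e^{X'}$. Here $X'$ is the interaction of the first piece, of width $\ell_i$, with the path beyond the level $\ell_{i+1}$. If the middle piece lasts a time $u$, then

$$|X'|\le A\ln\Big(1+\frac{\sigma_{\ell_i}}{1+u}\Big).$$

By Eq. (C5) and Lemma 2, $|G_i^L-\hat G_i|\le C(\ell_i)/(1+u)$. By Appendix C, $u\to\infty$ in probability as $\ell_{i+1}\to\infty$, uniformly in $L\ge\ell_{i+1}$. We can therefore choose the widths successively, independently of $G$, so that $\mathsf E_L(G_i^L-\hat G_i)^2\le1/N$ for all $L\ge\ell_{i+1}$.

*Choice of the cut.* The $G_i^L$ form a reversed martingale, so

$$\sum_{i=0}^{N-1}\mathsf E_L\big(G_i^L-G_{i+1}^L\big)^2\le1 .$$

Given two widths $L_1,L_2\ge\ell_N+1$, there is an index $i$ for which the $i$th term is at most $2/N$ for both. For $L=L_1$ and $L=L_2$ we then have $\mathsf E_L(\hat G_i-G_{i+1}^L)^2\le6/N$.

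*Decoupling.* Let $\mathsf E_*$ be the average over $P_{\ell_{i+1}}\otimes P_{L-\ell_{i+1}}$. Under it, $\hat G_i$ and $G_{i+1}^L$ are independent. The mean $\bar G=\mathsf E_*\hat G_i$ does not depend on $L$. The Jensen and Cauchy–Schwarz inequalities give

$$\mathsf E_*|\bar G-G^L_{i+1}|\le\mathsf E_*|\hat G_i-G_{i+1}^L|\le\big[\mathsf E_*\rho^{-1}\;\mathsf E_L(\hat G_i-G_{i+1}^L)^2\big]^{1/2}\le CN^{-1/2},$$

$$|\mathsf E_LG-\bar G|\le\mathsf E_*\big[\rho\,|G_{i+1}^L-\bar G|\big]\le\big[2\,\mathsf E_*\rho^2\;\mathsf E_*|G_{i+1}^L-\bar G|\big]^{1/2}\le CN^{-1/4}.$$

Thus $|\mathsf E_{L_1}G-\mathsf E_{L_2}G|\le CN^{-1/4}$, uniformly in $G$. Since $N$ is arbitrary, the distribution of the first piece of any fixed width converges in total variation.

By Appendix C, a sufficiently wide first piece contains the segment $t\le U$ with probability arbitrarily close to 1, uniformly in $L$. This proves the first statement of the lemma. The estimates used are symmetric in the two ends, so the same argument with the order of the pieces reversed proves the second.
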